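\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Counting the Mass Points of the\\ Amplitude-Constrained Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The capacity of the Gaussian channel with amplitude constraint $A$ is achieved by a unique input law, which has finitely many mass points. How their number $K_A$ grows with $A$ is a question that goes back to Smith's work of 1971. The best bounds known to me are of orders $A\sqrt{\log A}$ and $A^2$, while numerical and formal calculations suggest $A^{4/3}$. This paper proves the conjectured law and finds its constant:
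$K_A\sim\frac{3}{4\pi}(\frac{3\pi}{2})^{1/3}A^{4/3}$.
I also determine the asymptotic spacing of the mass points and show that, for every $A$, the gaps between them are nonincreasing toward the center. The lower bound uses Tweedie calculus to turn the optimality conditions on the input into a spectral constraint on the output density. The upper bound counts sign changes against a family of explicit comparison inputs and averages over their phase.
\end{abstract}

\section{Introduction}

Optimization problems over the law of a signal observed through noise often have discrete solutions. Capacity-achieving inputs and least favorable priors are standard examples. Discreteness is usually proved by an analyticity argument, which gives little information about the number of atoms or their location.

The basic case is the model $Y=X+V$, where $V\sim\mathcal N(0,1)$ is independent of $X$. Its capacity under an amplitude constraint is
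\begin{equation}\label{eq:cap}
\mathsf C(A)=\max_{P_X:\ |X|\le A} I(X;Y).
\end{equation}
\citet{smith} proved that the maximizer is unique and has a finite number $K_A$ of atoms. This paper determines the growth of that number:
\begin{equation}\label{eq:main}
\lim_{A\to\infty}\frac{K_A}{A^{4/3}}=\frac{3}{4\pi}\Big(\frac{3\pi}{2}\Big)^{1/3}=0.4002\ldots
\end{equation}
The difficulty is that the atoms are almost invisible in the output. A comb with spacing $2\pi/\omega$ leaves a ripple of relative size $e^{-\omega^2/2}$ in the density of $Y$. At the spacing implied by \eqref{eq:main}, this is smaller than every power of $1/A$, so the optimality conditions have to be used in exact form.

Tweedie calculus \citep{torres} provides a way to do so. Its central idea is that multiplying the latent law by a function $g$ acts on the observed density through a linear operator. This operator does not depend on the latent law and can be computed by Fourier analysis. \citet{torres} uses it to represent posterior expectations. I take $g$ to be a weight in an energy estimate, and use the operator to transfer the optimality conditions from the unknown atoms to the output density.

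The proof of \eqref{eq:main} answers three questions.
\begin{enumerate}[label=(\roman*)]
\item \textit{Flatness of the output.} Section~\ref{S:flat} asks how close the optimal output density is to a constant. Theorem~\ref{T:flat} shows that the deviation decays like $\exp\{-\frac12(3\pi d/2)^{2/3}\}$ at distance $d$ from the boundary. This bounds the gaps between atoms from above.

\item \textit{Separation of the atoms.} Section~\ref{S:sep} asks how short the gaps can be. Theorem~\ref{T:mono} shows that they are monotone on each half of the support. A comparison with slowly modulated combs then bounds them from below.

\item \textit{The count.} Section~\ref{S:count} asks what these bounds imply for the support. They match, and Theorem~\ref{T:main} gives \eqref{eq:main}, the local spacing, and the limiting distribution of the atoms.
\end{enumerate}

\subsection{Relation to the literature}

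The closest rigorous results are those of \citet{dytso} and \citet{wang}. The first paper proves $cA\le K_A\le CA^2$ for $A\ge1$ and conjectures linear growth. Its upper bound rests on the variation-diminishing property of the Gaussian kernel, which I also use. The second paper disproves linear growth by showing $K_A\ge cA\sqrt{\log A}$. It argues that the optimal output is nearly uniform and that a nearly uniform Gaussian mixture needs many components. My lower bound follows that outline, with a stretched exponential estimate in place of a polynomial one. To my knowledge, these are the best previous bounds. \citet{sharma} study the amplitudes at which new atoms appear.

The exponent $4/3$ was found numerically by \citet{mattingly}. \citet{abbott} derived it formally, together with a cube-root profile for the density of atoms, by treating the input as a slowly modulated comb. The comparison measures in Section~\ref{S:sep} are modeled on their ansatz, but I assume nothing of this kind about the optimal input.

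The operator viewpoint comes from \citet{torres}, who builds on \citet{robbins} and \citet{raphan}. For exponential weights and Gaussian noise, the underlying formula is classical \citep{efron}. Several other devices are adapted from analysis: exponentially weighted energy estimates \citep{agmon}, comparison by counting zeros \citep{karlin,angenent}, comparison of a solution with its translates \citep{bn}, and an extremal band-limited function \citep{logan}.

\section{Setup and basic tools}\label{S:setup}

This section states the optimality conditions and the two properties of Gaussian convolution on which the proofs rest.

\subsection{Setup}

Let $\phi_s$ be the $\mathcal N(0,s)$ density, and let $\phi=\phi_1$. The Fourier transform is $\widetilde p(\xi)=\int e^{i\xi y}p(y)\,dy$, and $\|\cdot\|$ is the norm of $L^2(\R)$. Positive constants $c,C$ may change from line to line and never depend on $A$. Limits are taken as $A\to\infty$.

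Let $P_A$ solve \eqref{eq:cap}, and let $\mathfrak h$ be the differential entropy of the corresponding output. It is convenient to rescale $P_A$ and define
\[
\mu=e^{\mathfrak h}P_A,\qquad f=\phi*\mu,\qquad \ell=\log f,\qquad U=\phi*\ell .
\]
I use two published facts about $P_A$. First, it is unique, symmetric, and finitely supported, and
\begin{equation}\label{eq:kkt}
U\ge0\ \text{ on }[-A,A],\qquad U=0\ \text{ on }\operatorname{supp}\mu
\end{equation}
\citep{smith}. Second, $K_A=O(A^2)$ \citep{dytso}.

Write $K=K_A$, and denote the atoms by $x_1<\dots<x_K$. Then $x_1=-A$ and $x_K=A$, because otherwise a translate of $P_A$ would be a second maximizer. By \eqref{eq:kkt}, $U'(x_i)=0$ for $1<i<K$. A \emph{gap} is an interval $(x_i,x_{i+1})$, and $\Delta_i$ is its length. If $x\in[-A,A]$ is not an atom, $\Delta(x)$ is the length of the gap containing it. Finally, set
\[
\nu=\mu-\mathrm{Leb},\qquad h=f-1=\phi*\nu,\qquad
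\omega_A(x)=\Big(\frac{3\pi}{2}(A-|x|)\Big)^{1/3},
\]
where $\mathrm{Leb}$ is Lebesgue measure on $\R$.

\begin{lemma}[A priori bounds]\label{L:apriori}
There are absolute constants $c,C$ such that every unit interval has $\mu$-mass at most $C$, and $f\ge c$ on $[-A,A]$. Moreover, for all $y\in\R$,
\[
f(y)+|f'(y)|\le C,\qquad |\ell(y)|\le C(1+y^2),\qquad |\ell'(y)|\le |y|+A .
\]
\end{lemma}

All proofs are in the Appendix.

\subsection{Tweedie operators and sign changes}

Following \citet{torres}, the Tweedie operator of a function $g$ is the map
\[
\mathscr T_g:\ \phi*\sigma\longmapsto\phi*(g\sigma).
\]
If $\sigma$ is the law of $X$, then $\mathscr T_g[f_Y](y)/f_Y(y)=\E[g(X)\mid Y=y]$. I apply the operator to signed measures $\sigma$ whose variation on $[-R,R]$ grows at most polynomially in $R$. For these, $\phi*\sigma$ is entire, and completing the square gives
\begin{equation}\label{eq:tweedie}
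\phi*(e^{\zeta\,\cdot}\sigma)(y)=e^{\zeta y+\zeta^2/2}\,(\phi*\sigma)(y+\zeta),\qquad \zeta\in\mathbb C .
\end{equation}
An exponential weight on the latent measure therefore acts as a weighted shift of the observed density.

The second tool is Laguerre's rule of signs \citep[Part V, Problems 77 and 80]{ps}. Suppose that $\sigma\neq0$ is a finitely supported signed measure, or a continuous function of polynomial growth, and has $S$ sign changes. Then $\phi*\sigma$ has at most $S$ real zeros, counted with multiplicity. Because the logarithm is increasing, the rule extends to the nonlinear map $\mu\mapsto U$.

\begin{lemma}[Comparison]\label{L:sturm}
Let $\mu^*\ne\mu$ be a nonzero positive measure with finite support, and let $U^*=\phi*\log(\phi*\mu^*)$. The number of real zeros of $U-U^*$, counted with multiplicity, is at most the number of sign changes of $\mu-\mu^*$.
\end{lemma}

\section{Flatness of the output density}\label{S:flat}

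This section shows that $f$ is very close to $1$ away from the boundary and deduces that the gaps are short.

\begin{theorem}[Flatness]\label{T:flat}
Uniformly for $|x|\le A$,
\[
\mathcal E(x):=\int_\R e^{-(y-x)^2/A}\,h(y)^2\,dy\le\exp\{-\omega_A(x)^2+o(A^{2/3})\}.
\]
\end{theorem}

The following informal calculation explains the constant. Suppose that near some point $h^2$ has size $e^{-\omega^2}$ and decays at exponential rate $t$. Since $h$ is a Gaussian convolution, its energy there lies at frequencies $|\xi|\le\omega$. At interior atoms $U=U'=0$, so the integral of $e^{tx}(tU'+\gamma U)$ against $\mu$ reduces to boundary terms. Formula \eqref{eq:tweedie} turns this fact, together with $U\ge0$, into
\[
\int\big(t\xi\sin t\xi+\gamma\cos t\xi\big)\,|\widetilde p(\xi)|^2\,d\xi\le0,
\]
where $p$ is a localized version of $e^{ty/2}h(y)$ and $\gamma>0$ is small. This is impossible if $t\omega<\pi$. Hence $\omega^2$ grows at rate at least $\pi/\omega$ as one moves inward, and $\omega_A$ solves the corresponding differential equation.

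To return from the output to the input, I test $\nu$ against a nearly band-limited function and write the result as a functional of $h$.

\begin{proposition}[Flatness forces atoms]\label{P:atoms}
For every $\epsilon\in(0,1)$ there are $S,\omega_0>1$, depending only on $\epsilon$, with the following property. If $x_0\in\R$, $\omega\ge\omega_0$, and
\[
\int_\R e^{-(y-x_0)^2/(2S)}\,h(y)^2\,dy\le e^{-\omega^2},
\]
then $\mu$ has an atom within distance $(1+\epsilon)\pi/\omega$ of $x_0$.
\end{proposition}

For $A\ge2S$, the integral in the proposition is at most $\mathcal E(x_0)$. Theorem~\ref{T:flat} thus has the following consequence.

\begin{corollary}[Upper bound on the gaps]\label{C:short}
For every $\eta\in(0,1)$, uniformly for $|x|\le(1-\eta)A$,
\[
\Delta(x)\le(1+o(1))\,\frac{2\pi}{\omega_A(x)}.
\]
\end{corollary}

\section{Separation of the atoms}\label{S:sep}

This section bounds the gaps from below. The first result comes from applying Lemma~\ref{L:sturm} to translates of $\mu$, and it holds for every amplitude.

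\begin{theorem}[Monotonicity of the gaps]\label{T:mono}
For every $A>0$, $\ \Delta_1\ge\Delta_2\ge\dots\ge\Delta_{\lfloor K/2\rfloor}$.
\end{theorem}

By monotonicity, one long gap bounds from below all gaps that lie farther from the center. The next result supplies such gaps. For $\epsilon\in(0,1)$, let
\[
\omega_{A,\epsilon}(x)=\Big(\frac{3\pi}{2}(1+\epsilon)\big((1+4\epsilon)A-|x|\big)\Big)^{1/3}.
\]

\begin{proposition}[A long gap in every window]\label{P:long}
For every $\epsilon\in(0,1)$ there is $M$ such that the following holds for all large $A$. For every $x_0\in[0,A-M\sqrt A]$, some gap meeting $[x_0-M\sqrt A,\,x_0+M\sqrt A]$ has length at least $(1-\epsilon)\,2\pi/\omega_{A,\epsilon}(x_0)$.
\end{proposition}

The proof has three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*,align=left]
\item Build a comb $\mu^*$ with local frequency $(3\pi v)^{1/3}$, where $v$ is concave. Choose its weights so that $U^*$ is positive except in narrow dips. Relative to the midpoints between the teeth, the dips are displaced by about $v'$ periods.
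\item Apply Lemma~\ref{L:sturm}. The number of gaps of $\mu$ that contain a dip exceeds the number that contain a tooth by at most one.
\item Average over the phase of the comb. The integral of $-v''$ over the short gaps is then at most $1+o(1)$. A trapezoid $v$ with slopes slightly larger than $1/2$ in absolute value gives the result.
\end{enumerate}

These arguments leave open the possibility of a large cluster of atoms near the origin. Formula \eqref{eq:tweedie}, with imaginary $\zeta$, excludes it.

\begin{proposition}[No central cluster]\label{P:center}
For every fixed $M>0$, the interval $[-M\sqrt A,M\sqrt A]$ contains $O(A)$ atoms.
\end{proposition}

\section{The number of mass points}\label{S:count}

The bounds of Sections~\ref{S:flat} and~\ref{S:sep} agree to first order. Together they give the main result.

\begin{theorem}[The $4/3$ law]\label{T:main}
As $A\to\infty$, the following statements hold.
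\begin{enumerate}[label=(\alph*)]
\item \textbf{Support size.} $\displaystyle K_A=(1+o(1))\,\frac{3}{4\pi}\Big(\frac{3\pi}{2}\Big)^{1/3}A^{4/3}$.
\item \textbf{Local spacing.} For every $\eta\in(0,1/2)$, uniformly for $A^{1/2+\eta}\le|x|\le(1-\eta)A$,
\[
\Delta(x)=(1+o(1))\,\frac{2\pi}{\omega_A(x)}.
\]
\item \textbf{Distribution of the atoms.} The measure $K_A^{-1}\sum_i\delta_{x_i/A}$ converges weakly to the law with density $\frac23(1-|u|)^{1/3}$ on $[-1,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\mathsf C(A)=\log A+O(1)$, part (a) gives $\mathsf C(A)=\frac34\log K_A+O(1)$. This is the relation between information and support size observed by \citet{mattingly}.
\end{remark}

\begin{remark}
Part (c) counts atoms without their probabilities. Part (b) makes no claim about individual gaps near the origin or the endpoints. The atoms in those regions are nevertheless included in parts (a) and (c).
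\end{remark}

\section{Conclusion}

The capacity-achieving input of the amplitude-constrained Gaussian channel has about $0.4002\,A^{4/3}$ mass points when $A$ is large. In the bulk of the interval, their density grows like the cube root of the distance to the boundary. The lower bound on this density comes from a Tweedie operator, which converts a weight on the input into a shift of the output. The upper bound comes from a count of sign changes.

The proof gives no rate of convergence in \eqref{eq:main}. It also does not cover the least favorable prior for a bounded normal mean. There the risk depends on derivatives of the marginal density, and Lemma~\ref{L:sturm} has no immediate analogue.

\appendix
\section{Appendix: Proofs}

Throughout, $\lambda=A^{1/3}$.

\subsection{Proofs of Lemmas~\ref{L:apriori} and~\ref{L:sturm}}

\begin{proof}[Proof of Lemma~\ref{L:apriori}]
The function $\ell(y)+y^2/2$ is convex, so Jensen's inequality gives $U\ge\ell-1/2$. Hence $f(x_i)\le e^{1/2}$ at every atom, and $\mu([x_i-1,x_i+1])\le e^{1/2}/\phi(1)$. Every unit interval of positive mass lies in such an interval. The bounds on $f$ and $f'$ follow.

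Let $|x|\le A$. Since $U(x)\ge0$ and $\ell\le C$, we have $(\phi*|\ell|)(x)\le2C$. Thus $f(y)\ge c$ for some $y\in[x,x+1]$. For a large absolute constant $C'$, the atoms outside $[x-C',x+C']$ contribute at most $c/2$ to $f(y)$. Therefore $\mu([x-C',x+C'])\ge c'$, which bounds $f(x)$ from below. Taking $x=0$ gives $f(y)\ge c'\phi(|y|+C')$ for all $y$, and hence the bound on $\ell$. The last bound is Tweedie's formula, $\ell'(y)=\E[X\mid Y=y]-y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:sturm}]
Suppose $\mu-\mu^*$ has $S$ sign changes. By the rule of signs, $f-\phi*\mu^*$ has at most $S$ real zeros. The function $\ell-\log(\phi*\mu^*)$ has the same zeros and grows at most quadratically. Apply the rule again.
\end{proof}

\subsection{Proof of Theorem~\ref{T:flat}}

\begin{proof}
For $\kappa\in(0,\pi)$, call $\psi\in C^2(\R)$ \emph{$\kappa$-admissible} if it equals a negative constant outside a compact set, $\{\psi\ge0\}\subset(-1,1)$, and $|\psi'|\sqrt\psi\le\kappa$ on $\{\psi\ge0\}$. We show that, for every such $\psi$ and every $\eta>0$,
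\begin{equation}\label{eq:claim}
\sup_{x\in\R}\mathcal E(x)\,e^{\lambda^2\psi(x/A)}\le e^{\eta\lambda^2}\qquad\text{for all large }A.
\end{equation}
The function $(\frac{3\kappa}2(1-|u|))^{2/3}$ is a uniform limit on $[-1,1]$ of $\kappa$-admissible functions. Indeed, take $(\frac{3\kappa}2(1-\sqrt{u^2+\delta^2}))^{2/3}-\delta$ where this is at least $-\delta/2$, and extend it with values in $[-\delta,0)$. The theorem therefore follows from \eqref{eq:claim} on letting $\kappa\uparrow\pi$.

Suppose that \eqref{eq:claim} fails along a sequence $A\to\infty$. Since $\mathcal E\le C\sqrt A$, the supremum is attained at a point $x_*$ with $\psi(x_*/A)>0$. In particular, $A-|x_*|\ge cA$. Set
\[
a=1/A,\qquad \Omega=\lambda\sqrt{\psi(x_*/A)},\qquad t=\psi'(x_*/A)/\lambda .
\]
Then $\Omega\le C\lambda$, $|t|\le C/\lambda$, and $|t|\Omega\le\kappa$. Move the origin to $x_*$, and let $J$ denote the translated interval $[-A,A]$. Define
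\[
w(x)=e^{-ax^2/(1-a^2)},\qquad p(y)=e^{-ay^2/2}h(y),\qquad k(y)=e^{ay^2/2}\,\mathscr T_w[h](y).
\]
By assumption, $\|p\|^2\ge e^{-\Omega^2+\eta\lambda^2}$. Errors of size $e^{-cA}$ are thus negligible compared with $\|p\|$ and $\|p\|^2$.

\smallskip\noindent\emph{Step 1: the Tweedie operator in the Fourier domain.}
Let $N(\xi)=\int e^{i\xi x-ax^2/(2(1+a))}\,d\nu(x)$. Lemma~\ref{L:apriori} gives $|N|\le C\sqrt A$. Gaussian integration yields
\[
\widetilde p(\xi)=\frac{e^{-\xi^2/(2(1+a))}}{\sqrt{1+a}}\,N\Big(\frac{\xi}{1+a}\Big),\qquad
\widetilde k(\xi)=\frac{e^{-\xi^2/(2(1-a))}}{\sqrt{1-a}}\,N\Big(\frac{\xi}{1-a}\Big).
\]
Since $a\Omega^2\to0$, the first formula implies
\begin{equation}\label{eq:tail}
\int_{|\xi|>\Omega}(1+\xi^4)\,e^{2a\xi^2}|\widetilde p(\xi)|^2\,d\xi\le A^Ce^{-\Omega^2}=o(\|p\|^2).
\end{equation}
In particular, $\|p'\|\le C\lambda\|p\|$ and $\|p''\|\le C\lambda^2\|p\|$. With $\rho=(1+a)/(1-a)$, the two formulas give
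\[
\widetilde k(\xi)=e^{a\xi^2/(1-a)^2}\rho^{1/2}\,\widetilde p(\rho\xi).
\]
The exponential factor tends to one uniformly on $|\xi|\le\Omega$. By \eqref{eq:tail} and Plancherel's theorem,
\begin{equation}\label{eq:dil}
\|k-p(\cdot/\rho)\|=o(\|p\|).
\end{equation}

\smallskip\noindent\emph{Step 2: the dilation acts as a shift.}
In the new coordinates, $\mathcal E(s)=e^{-as^2}\int e^{2asy}p(y)^2\,dy$. Maximality at the origin and Taylor's theorem give $\mathcal E(s)\le\|p\|^2e^{-ts+Cs^2/\lambda^4}$. Put $y_0=-t/(2a)$ and take $s=\pm\sqrt A$. This yields
\begin{equation}\label{eq:conc}
\int\cosh\big(2(y-y_0)/\sqrt A\big)\,p(y)^2\,dy\le C\|p\|^2 .
\end{equation}
Let $t'=t/(1+a)$ and $G(u)=p(u+y_0+t')$. Then $p(y/\rho)=G((y-y_0)/\rho)$ and $p(y+t')=G(y-y_0)$. Integration by parts and \eqref{eq:conc} give
\[
\|uG'\|^2\le\|u^2G\|\,\|G''\|+\|G\|^2\le CA\lambda^2\|p\|^2 .
\]
Hence $\|G(\cdot/\rho)-G\|\le Ca\|uG'\|\le C\lambda^{-1/2}\|p\|$. Also $|t-t'|\,\|p'\|=o(\|p\|)$. Combining these bounds with \eqref{eq:dil},
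\begin{equation}\label{eq:shift}
\|k-p(\cdot+t)\|=o(\|p\|).
\end{equation}

\smallskip\noindent\emph{Step 3: the optimality conditions.}
Fix $\gamma>0$, and let $\tau\in\{0,t\}$. The function $\tau U'+\gamma U$ vanishes at all atoms other than the endpoints of $J$, where $w\le e^{-cA}$. Therefore $\int w(\tau U'+\gamma U)\,d\mu=O(e^{-cA})$. Next,
\[
\int w(\tau U'+\gamma U)\,dx=\int(\gamma w-\tau w')\,U\,dx .
\]
On $J$ we have $U\ge0$ and $|\tau w'/w|\le C/\lambda\le\gamma$. The integral over $\R\setminus J$ is $O(e^{-cA})$ by Lemma~\ref{L:apriori}. Subtracting the two integrals and using Fubini's theorem, we obtain
\begin{equation}\label{eq:energy}
\int e^{-ay^2/2}(\tau\ell'+\gamma\ell)\,k\,dy=\int w(\tau U'+\gamma U)\,d\nu\le Ce^{-cA}.
\end{equation}

\smallskip\noindent\emph{Step 4: small $\kappa$.}
By Lemma~\ref{L:apriori}, $\ell=rh$ on $J$, where $c_0\le r\le C_0$ for absolute constants $0<c_0\le1\le C_0$. Set $r=1$ outside $J$. Then $\|e^{-ay^2/2}\ell-rp\|=O(e^{-cA})$. By \eqref{eq:tail} and \eqref{eq:shift}, $\|k-p\|\le(\kappa+o(1))\|p\|$. For $\tau=0$ and $\gamma=1$, the left side of \eqref{eq:energy} is therefore at least
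\[
(c_0-C_0\kappa-o(1))\,\|p\|^2 .
\]
This is a contradiction when $\kappa=c_0/(2C_0)$, so \eqref{eq:claim} holds for that value of $\kappa$. Since $h'$ is bounded, it follows that, in the original coordinates,
\begin{equation}\label{eq:small}
\sup_{|y|\le(1-\delta)A}|h(y)|\to0\qquad\text{for every }\delta>0 .
\end{equation}

\smallskip\noindent\emph{Step 5: every $\kappa<\pi$.}
Choose $\gamma>0$ so small that $s\sin s+\gamma\cos s\ge c_1>0$ for $|s|\le\kappa$. By \eqref{eq:small}, $f\to1$ uniformly within distance $cA$ of $x_*$. The remaining region contributes $O(e^{-cA})$ to the norms below. We have
\[
e^{-ay^2/2}\ell'=(p'+ayp)/f,
\]
and $\|ayp\|=o(\|p\|)$ by \eqref{eq:conc}. Since $|t|\,\|p'\|\le C\|p\|$, it follows that
\[
\big\|e^{-ay^2/2}(t\ell'+\gamma\ell)-(tp'+\gamma p)\big\|=o(\|p\|).
\]
By \eqref{eq:shift}, the left side of \eqref{eq:energy} with $\tau=t$ is, up to $o(\|p\|^2)$,
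\[
\int\big(tp'(y)+\gamma p(y)\big)\,p(y+t)\,dy
=\frac1{2\pi}\int\big(t\xi\sin t\xi+\gamma\cos t\xi\big)|\widetilde p(\xi)|^2\,d\xi .
\]
Because $|t|\Omega\le\kappa$, \eqref{eq:tail} shows that this is at least $(c_1-o(1))\|p\|^2$. This contradicts \eqref{eq:energy} and proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:atoms}}

\begin{proof}
Move the origin to $x_0$. Put $\beta=1+\epsilon/3$ and $\omega_1=\omega/\beta$, and choose $S>1$ with $S/(S-1)\le\beta$. Define
\[
Q(x)=\int_{-1/2}^{1/2}\cos(\pi\xi)\,e^{i\xi x}\,d\xi=\frac{2\pi\cos(x/2)}{\pi^2-x^2},\qquad
B(x)=(\beta^2\pi^2-x^2)\,Q(x)^2 .
\]
Plancherel's theorem gives $\int x^2Q^2=\pi^2\int Q^2$, so $\int B>0$. The function $B$ is integrable, and its Fourier transform is bounded and supported in $[-1,1]$.

Let $F(x)=B(\omega_1x)e^{-x^2/(2S)}$. Then $\int F\,dx\ge c/\omega$ for large $\omega$, and $F\le0$ for $|x|\ge\beta^2\pi/\omega$. Note that $\beta^2\le1+\epsilon$. If the conclusion fails, then $\int F\,d\mu\le0$, and so
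\begin{equation}\label{eq:test}
\Big|\int F\,d\nu\Big|\ge c/\omega .
\end{equation}

Division by the Gaussian characteristic function shows that $e^{i\xi x-x^2/(2S)}=(\phi*u_\xi)(x)$, where
\[
u_\xi(y)=\sqrt{\frac S{S-1}}\,\exp\Big(\frac{-y^2+2iS\xi y+S\xi^2}{2(S-1)}\Big).
\]
Integrating over $|\xi|\le\omega_1$ gives $F=\phi*u$ with $|u(y)|\le Ce^{\omega^2/(2\beta)}e^{-y^2/(2S)}$. By the Cauchy--Schwarz inequality,
\[
\Big|\int F\,d\nu\Big|=\Big|\int uh\,dy\Big|\le Ce^{\omega^2/(2\beta)-\omega^2/2}.
\]
All constants depend only on $\epsilon$. For large $\omega$, this contradicts \eqref{eq:test}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:mono}}

We use an elementary fact. Suppose a nonzero real-analytic function is alternately $\le0$ and $\ge0$ at $m+1$ increasing points. Then it has at least $m$ zeros, counted with multiplicity, in the interval they span. To see this, divide by a zero-free factor to obtain a polynomial with the same zeros. If its degree were less than $m$, its $m$-th divided difference would vanish. The alternation would then force it to vanish at all $m+1$ points.

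\begin{proof}
Assume $K\ge4$, since otherwise there is nothing to prove. Fix $b\in(0,2A)$. Let $\mathcal X=\operatorname{supp}\mu$, $\mathcal X'=\mathcal X+b$, and $\mathcal C=\mathcal X\cap\mathcal X'$. Let $\mu^*$ be the translate of $\mu$ by $b$, and put $F=U-U(\cdot-b)$.

List $\mathcal X\cup\mathcal X'$ in increasing order. Label the points of $\mathcal X\setminus\mathcal C$ with $+$ and those of $\mathcal X'\setminus\mathcal C$ with $-$. The first point has label $+$ and the last has label $-$. Let $m$ be the number of changes in the sequence of labels. A \emph{run} is a maximal string of consecutive points of the list that belong to $\mathcal C$. Call a run \emph{exceptional} if it has at least two points or if its two neighbors have opposite labels. Let $n_e$ be the number of exceptional runs.

\smallskip\noindent\emph{Step 1: sign changes.}
Inserting a run of $j$ points into the sequence of labels adds an even number of sign changes, and at most $j+1$. It adds none if $j=1$ and the neighbors have opposite labels. Thus it adds at most $2j$, and at most $2j-2$ if it is exceptional. Hence $\mu-\mu^*$ has at most $m+2|\mathcal C|-2n_e$ sign changes.

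\smallskip\noindent\emph{Step 2: zeros.}
Let $J=[-A+b,A]$. By \eqref{eq:kkt}, $F\le0$ on $\mathcal X\cap J$ and $F\ge0$ on $\mathcal X'\cap J$. Each point of $\mathcal C$ in the interior of $J$ is at least a double zero of $F$. Let $\Pi(x)$ be the product of $(x-z)^2$ over these points $z$. All listed points to the left of $J$ have label $+$, and all those to the right have label $-$. By symmetry, either both endpoints of $J$ lie in $\mathcal C$ or neither does.

If neither does, the labels within $J$ change $m-2$ times, so $F/\Pi$ has at least $m-2$ zeros. If both do, then $F$ vanishes at both endpoints, with
\[
F'(-A+b)=-U'(-A)\le0,\qquad F'(A)=U'(A)\le0 .
\]
The function $F(x)/[(x+A-b)(A-x)\Pi(x)]$ is then $\le0$ at the left endpoint and $\ge0$ at the right endpoint. The endpoints take the place of the labeled points outside $J$, so this function has at least $m$ zeros.

In either case, $F$ has at least $m+2|\mathcal C|-2$ zeros. Lemma~\ref{L:sturm} and Step~1 give $n_e\le1$.

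\smallskip\noindent\emph{Step 3: symmetry.}
The reflection $x\mapsto b-x$ exchanges $\mathcal X$ and $\mathcal X'$ and maps exceptional runs to exceptional runs. An exceptional run must therefore be symmetric about $b/2$.

Set $\Delta_0=\Delta_K=\infty$. Let $\Delta_i=\dots=\Delta_j$ be a maximal block of equal gaps, with $1\le i\le j<K$, and take $b=\Delta_i$. Then $x_{i+1},\dots,x_{j+1}$ is a run. It is symmetric about $b/2$ only if $x_i=-x_{j+1}$, that is, only if the block is the central one.

For any other block, the run is not exceptional. Thus $i=j$, and the two neighbors of $x_{i+1}$ have the same label. The left neighbor has label $+$ exactly when $\Delta_i<\Delta_{i-1}$. The right neighbor has label $+$ exactly when $\Delta_{i+1}<\Delta_i$. Since $\Delta_1<\Delta_0$, induction shows that the gaps decrease strictly until the central block is reached.
\end{proof}

\subsection{Proof of Proposition~\ref{P:long}}

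Fix $\epsilon\in(0,1)$. Constants in this subsection may depend on $\epsilon$, and all estimates are uniform in $x_0\in[0,A]$. Put $L=\sqrt A$ and $I_j=[-(1+j\epsilon)A,(1+j\epsilon)A]$. On $I_3$, define
\begin{gather*}
v(x)=\frac{1+\epsilon}2\Big((1+4\epsilon)A-\tfrac12\sqrt{L^2+(x-x_0)^2}-\tfrac12\sqrt{L^2+(x+x_0)^2}\Big),\\
\omega=(3\pi v)^{1/3},\qquad \Theta(x)=\int_0^x\omega(y)\,dy,\qquad \alpha=e^{-\omega^2/2}.
\end{gather*}
The function $v$ is concave and of order $A$ on $I_3$, and $\omega^2\omega'=\pi v'$. The next lemma constructs the comparison measures.

\begin{lemma}[Modulated combs]\label{L:comb}
For all large $A$, there are a positive function $W$ and a smooth real function $\Phi$ on $[-A,A]$ such that
\begin{equation}\label{eq:phase}
\int_{-A}^A\big|\Phi'-\Theta'+2\pi v''\big|\,dx=o(1)
\end{equation}
and the following holds. For every $\vartheta\in[0,2\pi)$, there is a positive measure $\mu_\vartheta$ supported on $\{x\in I_2:\Theta(x)\in\vartheta+2\pi\Z\}$ for which $U_\vartheta=\phi*\log(\phi*\mu_\vartheta)$ satisfies
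\begin{equation}\label{eq:comb}
U_\vartheta(x)=W(x)\big\{1-A^{-10}+\cos(\Phi(x)-\vartheta)+O(A^{-11})\big\},
\end{equation}
uniformly in $\vartheta$ and $|x|\le A$.
\end{lemma}

\begin{proof}
Let $d(x)=c_2\big(L+\big||x|-x_0\big|\big)$, where $c_2>0$ is a small constant. For $x\in I_2$, the disc $|z-x|\le d(x)$ has its real diameter in $I_3$. The functions $v,\omega,\Theta$ extend holomorphically to this disc, where
\begin{equation}\label{eq:omega}
|v'|\le C,\qquad c\lambda\le\Re\omega\le|\omega|\le C\lambda,\qquad
|\omega'|\le C\lambda^{-2},\qquad |\omega''|\le C\lambda^{-2}/d(x).
\end{equation}
Note that $d(x)\ge c_2\lambda^{3/2}$. Also $|(\omega^2)'|\le C/\lambda$, so $\alpha(y)\le\alpha(x)e^{C|y-x|/\lambda}$ for $x,y\in I_2$.

\smallskip\noindent\emph{Step 1: smoothing the first harmonic.}
For $s\in\{1,2\}$, let $\Psi_s(z)=\int_{I_3}\phi_s(z-y)e^{i\Theta(y)}\,dy$. Then $\Psi_2=\phi*\Psi_1$. We claim that, for $x\in I_2$ and $|z-x|\le d(x)/8$,
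\begin{equation}\label{eq:saddle}
\Psi_s(z)=\exp\Big\{i\Theta(z)-\frac s2\,\omega(z)^2-\frac{i\pi s^2}2\,v'(z)+e_s(z)\Big\},\qquad |e_s(z)|\le C\lambda^{-1/2},
\end{equation}
with $e_s$ holomorphic.

Write $d=d(x)$. Replace the segment $[x-d/2,x+d/2]$ by the other three sides of the rectangle whose horizontal side passes through $z+is\omega(z)$. On the vertical sides and on the rest of $I_3$, we have $|\Re(z-y)|\ge3d/8$ and $|\Im(z-y)|\le d/3$. These parts contribute $O(e^{-cd^2})$, because $|e^{i\Theta}|\le e^{C\lambda d}$. The main term in \eqref{eq:saddle} has modulus at least $e^{-C\lambda d}$, so they are negligible.

On the horizontal side, write $y=z+is\omega(z)+u$ with $u$ real. Taylor's theorem and \eqref{eq:omega} give
\[
\phi_s(z-y)e^{i\Theta(y)}=\phi_s(u)\exp\Big\{i\Theta(z)-\frac s2\,\omega(z)^2-\frac{is^2}2\,\omega(z)^2\omega'(z)+r(u)\Big\},
\]
where
\[
|r(u)|\le C\Big(\frac{|u|}\lambda+\frac{u^2}{\lambda^2}+\frac{(\lambda+|u|)^3}{\lambda^2d}\Big)\le C\lambda^{-1/2}(1+u^2).
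\]
Integration in $u$ proves \eqref{eq:saddle}.

Define $W=2|\Psi_2|$ and $\Phi=\Theta-2\pi v'+\Im e_2$, so that $2\Psi_2=We^{i\Phi}$ on $[-A,A]$. Cauchy's estimate gives $|e_2'(x)|\le C\lambda^{-1/2}/d(x)$. Since $\int_{-A}^Adx/d(x)\le C\log A$, this proves \eqref{eq:phase}.

\smallskip\noindent\emph{Step 2: choice of the weights.}
Let $m_1=|\Psi_1|^2$ and $m_2=|\Psi_2|$ on $I_2$. By \eqref{eq:saddle}, these functions have the holomorphic extensions
\[
m_s(z)=\exp\big\{-\omega(z)^2+s^{-1}\big(e_s(z)+\overline{e_s(\bar z)}\big)\big\}.
\]
Cauchy's estimate on discs of radius $\lambda$ yields
\begin{equation}\label{eq:ms}
|m_s^{(j)}(z)|\le C_j\lambda^{-j}\alpha(x)^2e^{C|z-x|/\lambda},\qquad x\in I_2,\quad |z-x|\le d(x)/10 .
\end{equation}
Let $D_s=\sum_{j=0}^{16}\frac{(-s/2)^j}{j!}\partial^{2j}$, a truncated inverse of convolution with $\phi_s$. Extend $D_sm_s$ by zero to $\R\setminus I_2$. Taylor's theorem and \eqref{eq:ms} give $\phi_s*(D_sm_s)=m_s+O(\lambda^{-34}\alpha^2)$ on $I_1$. Hence the function
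\[
q=2(1-A^{-10})D_2m_2+D_1m_1
\]
is $O(\alpha^2)$ on $I_2$ and satisfies
\begin{equation}\label{eq:q}
\phi_2*q=(1-A^{-10})W+\phi*|\Psi_1|^2+O(A^{-11}\alpha^2)\qquad\text{on }[-A,A].
\end{equation}
Define
\[
\mu_\vartheta=\sum_{x\in I_2:\ \Theta(x)\in\vartheta+2\pi\Z}\frac{2\pi\,(1+q(x))}{\omega(x)}\,\delta_x .
\]
The weights are positive for large $A$.

\smallskip\noindent\emph{Step 3: the output of the comb.}
We show that, on $I_1$,
\begin{equation}\label{eq:fstar}
\phi*\mu_\vartheta=1+\phi*q+2\Re(e^{-i\vartheta}\Psi_1)+O(\alpha^3).
\end{equation}
Fix $y\in I_1$, and put $E(z)=e^{i(\Theta(z)-\vartheta)}$. Integrate
\[
\frac{\phi(y-z)\,(1+q(z))}{E(z)-1}
\]
counterclockwise around a rectangle with horizontal sides at heights $\pm\omega(y)$. Place the vertical sides at distance $c_2L/20+O(1)$ from $y$, through real points at which $E=-1$.

By \eqref{eq:omega}, $\Im\Theta(z)$ has the sign of $\Im z$ and modulus at least $c\lambda|\Im z|$. Thus $1/(E-1)$ is bounded on the vertical sides, and its only poles inside the rectangle are atoms of $\mu_\vartheta$, with residues $1/(i\omega)$. The vertical sides and the atoms outside the rectangle contribute $O(e^{-cA})$. Up to this error, $(\phi*\mu_\vartheta)(y)$ equals the sum of the two horizontal integrals.

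Orient both horizontal sides from left to right. The factor multiplying $\phi(y-z)(1+q(z))$ is then $1+E+O(|E|^2)$ on the upper side and $E^{-1}+O(|E|^{-2})$ on the lower side. At $z=y+u\pm i\omega(y)$, \eqref{eq:omega} and \eqref{eq:ms} give
\[
|\phi(y-z)|=\frac{\phi(u)}{\alpha(y)},\qquad |E(z)|^{\pm1}+|q(z)|\le C\alpha(y)^2e^{C|u|/\lambda}.
\]
The terms involving $|E|^{\pm2}$ or $qE^{\pm1}$ therefore contribute $O(\alpha(y)^3)$. Moving the remaining integrals back to the real axis gives \eqref{eq:fstar}.

\smallskip\noindent\emph{Step 4: the logarithm.}
Since $\Psi_1=O(\alpha)$ and $\phi*q=O(\alpha^2)$, \eqref{eq:fstar} implies that, on $I_1$,
\[
\log(\phi*\mu_\vartheta)=\phi*q+2\Re(e^{-i\vartheta}\Psi_1)-|\Psi_1|^2-\Re(e^{-2i\vartheta}\Psi_1^2)+O(\alpha^3).
\]
Convolve with $\phi$ and evaluate at $|x|\le A$. Outside $I_1$, the left side and the four explicit terms are $O(1+y^2)$, so that region contributes $O(e^{-cA})$. Shifting the contour near $x$ to height $\omega(x)$ and using \eqref{eq:saddle} gives $(\phi*\Psi_1^2)(x)=O(\alpha(x)^5)$. Therefore
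\[
U_\vartheta=\phi_2*q-\phi*|\Psi_1|^2+W\cos(\Phi-\vartheta)+O(\alpha^3).
\]
Since $W=(2+o(1))\alpha^2$ and $\alpha\le e^{-c\lambda^2}$, \eqref{eq:q} yields \eqref{eq:comb}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:long}]
Let $n_0(\vartheta)$ be the number of gaps of $\mu$ containing a point where $\Theta\in\vartheta+2\pi\Z$. Let $n_1(\vartheta)$ be the number containing a point where $\Phi\in\vartheta+\pi+2\pi\Z$.

Call $\vartheta$ \emph{good} if, for every $i$, $\Theta(x_i)\notin\vartheta+2\pi\Z$ and $\Phi(x_i)$ is at distance at least $2A^{-5}$ from $\vartheta+\pi+2\pi\Z$. The other phases form a set of measure $O(KA^{-5})$.

Suppose $\vartheta$ is good. By \eqref{eq:kkt} and \eqref{eq:comb}, $U-U_\vartheta$ is negative at every $x_i$. It is positive at every point of $[-A,A]$ where $\Phi\in\vartheta+\pi+2\pi\Z$. It therefore has at least $2n_1(\vartheta)$ zeros. The measure $\mu-\mu_\vartheta$ has at most $2n_0(\vartheta)+2$ sign changes. Lemma~\ref{L:sturm} gives
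\[
n_1(\vartheta)-n_0(\vartheta)\le1 .
\]
For all other phases, the difference is at most $K$. Since $K=O(A^2)$, its average over $\vartheta\in[0,2\pi)$ is at most $1+O(K^2A^{-5})=1+o(1)$.

Put
\[
\theta_i=\frac{\Theta(x_{i+1})-\Theta(x_i)}{2\pi},\qquad \kappa_i=-\int_{x_i}^{x_{i+1}}v''\,dx\ge0 .
\]
For a uniformly distributed phase, the $i$-th gap is counted by $n_0$ with probability $\min(1,\theta_i)$. It is counted by $n_1$ with probability at least $\min\{1,(\Phi(x_{i+1})-\Phi(x_i))/2\pi\}$. By \eqref{eq:phase},
\begin{equation}\label{eq:average}
\sum_{i=1}^{K-1}\big\{\min(1,\theta_i+\kappa_i)-\min(1,\theta_i)\big\}\le1+o(1).
\end{equation}
Every term of this sum is nonnegative.

Choose $M$ with $(1+\epsilon)M/\sqrt{1+M^2}>1$. Let $x_0\le A-ML$, and let $\mathcal W=\{x:\big||x|-x_0\big|\le ML\}$. If the conclusion fails, then by symmetry every gap meeting $\mathcal W$ is shorter than $(1-\epsilon)2\pi/\omega_{A,\epsilon}(x_0)$. On these gaps, $\omega=(1+o(1))\omega_{A,\epsilon}(x_0)$ and $|v''|\le C/L$. Thus $\theta_i+\kappa_i\le1$ for large $A$, and the corresponding term of \eqref{eq:average} equals $\kappa_i$. The sum is then at least
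\[
-\int_{\mathcal W}v''\,dx\ge(1+\epsilon)\frac M{\sqrt{1+M^2}},
\]
which contradicts \eqref{eq:average}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:center}}

\begin{proof}
Put $R=2M\sqrt A$. After increasing $M$, Proposition~\ref{P:long} with $x_0=0$ provides a gap of length at least $c/\lambda$ that meets $[-R/2,R/2]$. Hence some $x_*\in[-R,R]$ is at distance at least $c/\lambda$ from every atom.

Suppose that $[-R,R]$ contains $n\ge130R^2$ atoms. By Lemma~\ref{L:apriori}, the entire function $U$ satisfies
\begin{equation}\label{eq:growth}
|U(x+i\tau)|\le C(1+x^2)\,e^{\tau^2/2},\qquad x,\tau\in\R .
\end{equation}
Divide $U$ by the monic polynomial whose roots are these atoms, and apply the maximum principle on $|z|\le16R$. This gives
\begin{equation}\label{eq:tiny}
|U(z)|\le Ce^{129R^2}\,3^{-n}\le Ce^{-R^2},\qquad |z|\le4R .
\end{equation}

Let $S$ be given by Proposition~\ref{P:atoms} with $\epsilon=1/2$. Write
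\[
g(y)=e^{-(y-x_*)^2/(2S)}=\E\big[e^{iT(y-x_*)}\big],\qquad T\sim\mathcal N(0,1/S).
\]
Formula \eqref{eq:tweedie}, applied to $\sigma=\ell\,dy$, shows that
\[
H(x):=(\phi*(g\ell))(x)=\mathscr T_g[U](x)=\E\big[e^{iT(x-x_*)-T^2/2}\,U(x+iT)\big].
\]
For $|x|\le2R$, use \eqref{eq:tiny} on the event $|T|\le R$ and \eqref{eq:growth} on its complement. This gives $|H(x)|\le Ce^{-cR^2}$. For $|x|>2R$, the definition of $H$ gives $|H(x)|\le C(1+x^2)e^{-c(x-x_*)^2}$.

Since $f\le C$, we have $h^2\le Ch\ell$ everywhere. Therefore, for large $A$,
\[
\int gh^2\,dy\le C\int g\ell h\,dy=C\int H\,d\nu\le e^{-cR^2}.
\]
Proposition~\ref{P:atoms} now places an atom within $C/R$ of $x_*$. This is impossible, since $1/R=o(1/\lambda)$. Thus $[-R,R]$ contains fewer than $130R^2=O(A)$ atoms.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}
Fix $\epsilon\in(0,1)$, and let $M$ be given by Proposition~\ref{P:long}. Suppose that $x\in[2M\sqrt A,A]$ is not an atom, and apply that proposition with $x_0=x-M\sqrt A$. The resulting gap meets $[0,x]$, so by Theorem~\ref{T:mono} its length is at most $\Delta(x)$. Using symmetry, we obtain
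\begin{equation}\label{eq:lower}
\Delta(x)\ge(1-\epsilon-o(1))\,\frac{2\pi}{\omega_{A,\epsilon}(x)},\qquad\text{uniformly for }2M\sqrt A\le|x|\le A .
\end{equation}
Since $\epsilon$ is arbitrary, \eqref{eq:lower} and Corollary~\ref{C:short} prove part (b).

Let $-1\le u_1<u_2\le1$. The number of atoms in $[Au_1,Au_2]$ differs by at most $2$ from $\int_{Au_1}^{Au_2}dx/\Delta(x)$. Corollary~\ref{C:short} bounds this integral from below. For an upper bound, use \eqref{eq:lower} on $|x|\ge2M\sqrt A$. By Proposition~\ref{P:center}, the remaining part contributes $O(A)$. Letting first $A\to\infty$ and then $\epsilon,\eta\to0$ gives
\[
\frac{\#\{i:\ u_1\le x_i/A\le u_2\}}{A^{4/3}}\longrightarrow
\frac1{2\pi}\Big(\frac{3\pi}2\Big)^{1/3}\int_{u_1}^{u_2}(1-|u|)^{1/3}\,du .
\]
Since $\int_{-1}^1(1-|u|)^{1/3}\,du=3/2$, parts (a) and (c) follow.
\end{proof}

\end{document}
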